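# The central limit theorem for critical β-ensembles, without conditions at the singular points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekerman, Leblé and Serfaty proved a central limit theorem for β-ensembles whose equilibrium density has singular points. Their test functions must be smooth and satisfy linear conditions at each singular point, and they asked whether these conditions are necessary. We show that for every $\beta>0$ the conditions can be dropped and $H^1$ regularity suffices. Each singular point contributes an explicit atom to the limiting mean. With centring at the expectation, the theorem extends to rough potentials and to densities vanishing in an arbitrary way on a set of capacity zero.

## 1. Introduction

Fix $\beta>0$ and put $\gamma=\frac1\beta-\frac12$. Let $V$ be locally Hölder continuous, with $\liminf_{|x|\to\infty}V(x)/(2\log|x|)>1$. The β-ensemble is the law on $\mathbb R^N$ with density proportional to
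$$\prod_{i<j}|x_i-x_j|^\beta\prod_i e^{-\frac{\beta N}{2}V(x_i)}.$$
Let $\mu$ be the equilibrium measure and $\Sigma$ its support. For a suitable constant $c_V$, the continuous function
$$\zeta(x)=\tfrac12V(x)-\int\log|x-y|\,d\mu(y)-c_V$$
is nonnegative and vanishes on $\Sigma$ [ST]. We write $L=\sum_i\delta_{x_i}$ and
$$\mathrm{Fl}(f)=L(f)-N\!\int\! f\,d\mu,\qquad \hat L(f)=L(f)-\mathbb E L(f),\qquad \mathcal Hf(x)=\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy .$$

We always assume that $\{\zeta=0\}=\Sigma$ and that $\Sigma$ is a union of disjoint nondegenerate intervals $\Sigma_0<\dots<\Sigma_q$, called cuts. For $\xi\in H^1$ there are constants $c_l$ and a function $J_\xi\in W^{1,3/2}(\mathbb R)$, vanishing off $\Sigma$, such that
$$\xi=\mathcal HJ_\xi+c_l\quad\text{on }\Sigma_l. \tag{1}$$
Section 2 gives a formula for $J_\xi$. We call $\xi$ *admissible* if $c_0=\dots=c_q$. With one cut, every $\xi$ is admissible. With several cuts this is the usual restriction, which is needed even for noncritical analytic potentials [Sh, BG2].

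### Previous results

Johansson [Jo] proved the CLT for one-cut noncritical polynomial potentials. Shcherbina [Sh] and Borot–Guionnet [BG1, BG2] treated noncritical analytic potentials.

Bekerman, Leblé and Serfaty [BLS] allow critical densities
$$\rho(x)=S_0(x)\prod_{e\in\partial\Sigma}|x-e|^{1/2}\prod_i(x-s_i)^{2k_i},\qquad S_0>0,\quad s_i\in\Sigma .$$
With $\mathsf k=\max 2k_i$, they prove the CLT for $V\in C^{3\mathsf k+6}$ and admissible $\xi\in C^{2\mathsf k+4}$ that satisfy $2k_i$ further linear conditions at each $s_i$. They ask whether these conditions are necessary, and what happens when they fail. To my knowledge this is still the best result for critical potentials at general β.

In noncritical cases the regularity assumptions have since been lowered.

- Angst, Herry, Malicet and Poly [AHMP], following [LLW], reach $\xi\in C^{1,\varepsilon}$ for one-cut $V\in C^7$.
- Dworaczek Guera, Memin and Pain [DMP] treat $V=c|x|^\alpha$ with $\alpha\ge2$ and $\xi\in C^3$.
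- Zhang [Zh] reaches $\xi\in H^{1/2+\varepsilon}$ for quadratic $V$ and $\xi$ supported in the bulk.

For $\beta=2$, Breuer and Duits [BD] prove the CLT around the expectation whenever the recurrence coefficients converge. The recent book [BGG, §1.1] lists both critical ensembles and minimal assumptions on $V$ as unresolved.

### Results

We use two hypotheses.

**(A)** There are a closed set $Z\subset\Sigma$ of logarithmic capacity zero, containing $\partial\Sigma$, and $p>1$, such that on $\Omega=\Sigma\setminus Z$ the measure $\mu$ has a positive density $\rho\in W^{1,p}_{\rm loc}(\Omega)$.

**(B)** Hypothesis (A) holds with $Z$ finite and $\rho=S_0\prod_{s\in Z}|x-s|^{\kappa_s}$, where the $\kappa_s\ge0$ are real and $S_0\in C^3(\Sigma)$ is positive. Moreover $\zeta\ge c\,\mathrm{dist}(\cdot,\Sigma)^{C}$ near $\Sigma$, for some $c,C>0$.

The hypotheses of [BLS] on $V$ imply (B), by Lemma 3.1 of that paper.

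**Theorem 1.** *Assume (B). Let $\xi$ be a real Borel function that is $H^1$ near $\Sigma$ and admissible. Then $\mathrm{Fl}(\xi)$ converges in law to $\mathcal N(m_\xi,v_\xi)$, where*
$$v_\xi=\frac1\beta\int\xi'J_\xi,\qquad m_\xi=\gamma\int_\Sigma J_\xi'\log\rho=\gamma\Big(\int_\Sigma J_\xi'\log S_0+\sum_{s\in Z}\kappa_s\big(\xi(s)-c_0\big)\Big).$$

This contains Theorem 1 of [BLS], whose transport field is $\psi=-J_\xi/(2\rho)$. It answers their question: the conditions at the singular points are unnecessary.

For example, $V=x^4/4-x^2$ has $\rho=x^2\sqrt{4-x^2}/(2\pi)$. Every $\xi\in H^1$ satisfies the CLT, with
$$m_\xi=\Big(\frac2\beta-1\Big)\Big(\frac{\xi(2)+\xi(-2)}4+\xi(0)-\frac3{2\pi}\int_{-2}^2\frac{\xi(x)\,dx}{\sqrt{4-x^2}}\Big).$$
In particular $\sum x_i\to\mathcal N(0,2/\beta)$ and $\sum x_i^2-2N\to\mathcal N(1-2/\beta,4/\beta)$. The conditions of [BLS] exclude both statistics.

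Fix $\theta_l\in C_c^\infty(\mathbb R)$ equal to $1$ near $\Sigma_l$ and to $0$ near the other cuts.

**Theorem 2.** *Assume (A), and let $\xi\in H^1(\mathbb R)$. Then $\hat L(\xi-\sum_l c_l\theta_l)$ converges in law to $\mathcal N(0,v_\xi)$. The centred filling numbers $(\hat L(\theta_l))_l$ are tight, and are independent of this Gaussian in every subsequential limit. In particular, $\hat L(\xi)\to\mathcal N(0,v_\xi)$ if $\xi$ is admissible.*

Nothing is assumed here about the behaviour of $\rho$ near $Z$. For instance, Theorem 2 covers $V=c|x|^\alpha$ for every $\alpha>0$.

Both theorems use the following bound. A *weight* on $I=[a,b]$ is an integrable $w\ge0$ with positive integral. Let $\mathbb P_{n,w}$ be the law on $I^n$ with density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_i w(x_i)$.

**Theorem 3.** *For every $n$ and every weight $w$, under $\mathbb P_{n,w}$,*
$$\operatorname{Var}L(f)\le C_\beta|I|\int_I f'^2,\qquad \log\mathbb E e^{\hat L(f)}\le\|f'\|_{L^1}\Big(2+\frac{|I|\,\|f'\|_\infty}{4\beta}\Big).$$

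We do not obtain a rate of convergence or the conjectured $H^{1/2}$ threshold. We also do not identify the limiting laws of the filling numbers.

### Method

The loop equations, used as in [Jo], determine the fluctuations only up to terms localised at $Z$. For Theorem 2 we exclude such terms by showing that a smooth tilt moves the mean counting function by a bounded amount. The set $Z$ is then removable. For Theorem 1 we also compare the gas with its mirror image near each bulk singular point.

Section 5 combines Ameur's random Lagrange polynomials [Am] with a maximum principle in the spirit of Blatt [Bl]. Lemma 7 is a localised second-moment version of the argument of Bourgade, Mody and Pain [BMP].

## 2. Preliminaries

We use two standard facts. First, $L/N\to\mu$ weakly in probability [AGZ, §2.6]. Second, for any open $O\supset\Sigma$, the probability that some particle lies outside $O$ is $O(e^{-cN})$ [BG1, BG2].

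Fix a compact interval $I$ containing $\Sigma$ in its interior. By the second fact we may condition on all particles lying in $I$, and take $\xi\in H^1(\mathbb R)$ in Theorem 1. So, except in Section 3, $\mathbb P=\mathbb P_{N,w}$ with $w=e^{-\beta NV/2}$ on $I$. Constants do not depend on $N$, and $N$ is large.

**The function $J_\xi$.** On $\Sigma_l$ put $\sigma(x)=(-1)^{q-l}\prod_{e\in\partial\Sigma}|x-e|^{1/2}$. Functions on $\Sigma$ are extended by zero. By the classical inversion formula [Mu], for any polynomial $P$ of degree at most $q$, the function
$$g=\sigma^{-1}\big(P-\pi^{-2}\mathcal H(\sigma\xi')\big)\mathbf 1_\Sigma$$
solves $\mathcal Hg=\xi'$ on $\Sigma$. The operator $\sigma^{-1}\mathcal H\sigma$ is bounded on $L^{3/2}(\Sigma)$, because $|x|^{-3/4}$ is a Muckenhoupt $A_{3/2}$ weight. So the formula extends from smooth $\xi$ to $\xi\in H^1$.

The map $P\mapsto(\int_{\Sigma_l}P/\sigma)_l$ is bijective, since an element of its kernel has a zero in each cut. Choose $P$ so that $\int_{\Sigma_l}g=0$ for all $l$, and set $J_\xi(x)=\int_{-\infty}^xg$. Then (1) holds, and $J_\xi$ and the $c_l$ depend continuously on $\xi\in H^1$. Since $\mathcal HJ=\log|\cdot|*J'$, the two formulas for $m_\xi$ agree.

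For $d\le q$ we have $\mathcal H(y^d/\sigma)=0$ on $\Sigma$, so $\int_\Sigma\xi y^d/\sigma=\sum_lc_l\int_{\Sigma_l}y^d/\sigma$. For $d<q$ the vectors $(\int_{\Sigma_l}y^d/\sigma)_l$ are independent, and each has sum zero by the residue theorem. Hence $\xi$ is admissible if and only if $\int_\Sigma\xi y^d/\sigma=0$ for all $d<q$. This is the multi-cut condition of [BLS], with the square root given its usual signs.

**The loop equation.** Under (A), $V$ is $C^1$ on $\Omega$, with $V'/2=\mathcal H\mu$ there. For $\psi\in C^3_c(\Omega)$ put $K_\psi(x,y)=\frac{\psi(x)-\psi(y)}{x-y}$ and
$$A_\psi=\frac\beta2\iint K_\psi\,dL\,dL-\frac{\beta N}2L(\psi V')+\beta\gamma L(\psi').$$
Differentiating the change of variables $x_i\mapsto x_i+\varepsilon\psi(x_i)$ gives, for every $C^1$ function $\Phi$ of the configuration,
$$\mathbb E[A_\psi\Phi]=-\mathbb E\sum_i\psi(x_i)\,\partial_i\Phi. \tag{2}$$
By linearity, $\psi$ and $\Phi$ may be complex. The identity $V'/2=\mathcal H\mu$ also gives
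$$\int K_\psi(\cdot,y)\,d\mu(y)-\tfrac12\psi V'=-\mathcal H(\psi\rho),\qquad \iint K_\psi\,d\mu\,d\mu=\int\psi V'\,d\mu. \tag{3}$$

## 3. A comparison lemma and the proof of Theorem 3

Order the particles. The density of $\mathbb P_{n,w}$ is then proportional to
$$D(x)=\prod_{i<j}(x_j-x_i)_+^\beta\prod_iw(x_i).$$
Since $t\mapsto t_+^\beta$ is log-concave, $D(x\vee y)D(x\wedge y)\ge D(x)D(y)$. The FKG inequality for such densities [KR] says that two bounded, coordinatewise nonincreasing functions have nonnegative covariance.

Let $h(y)=\#\{i:x_i\le y\}$, which is nonincreasing in each $x_i$. Put $\bar h_{n,w}=\mathbb E_{n,w}h$. FKG gives $\operatorname{Cov}(h(x),h(y))\ge0$. Applied to $h(y)$ and $\prod_i r(x_i)$, truncated if necessary, it also gives
$$\bar h_{n,wr}\ge\bar h_{n,w}\quad\text{if $r\ge0$ is nonincreasing}, \tag{4}$$
with the reverse inequality if $r$ is nondecreasing.

**Lemma 4.** *Let $w$ and $we^g$ be weights on $[a,b]$, with $g$ locally Lipschitz on $(a,b)$ and*
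$$|g'(x)|\le\beta M\Big(\frac1{x-a}+\frac1{b-x}\Big).$$
*Then $\|\bar h_{n,we^g}-\bar h_{n,w}\|_\infty\le2\lceil M\rceil$.*

*Proof.* Under $\mathbb P_{n+1,w}$, given that the largest particle is at $t$, the others have law $\mathbb P_{n,w(t-x)_+^\beta}$. The function $(t-x)_+/(b-x)$ is nonincreasing, so (4) gives
$$\bar h_{n+1,w}\ge\bar h_{n,w(b-x)^\beta}.$$
Conditioning on the smallest particle gives in the same way $\bar h_{n+1,w}\le1+\bar h_{n,w(x-a)^\beta}$. Combining these with (4),
$$\bar h_{n,w(x-a)^\beta}\le\bar h_{n,w}\le\bar h_{n,w(b-x)^\beta}\le1+\bar h_{n,w(x-a)^\beta}.$$
Thus multiplying any weight by $(x-a)^\beta$ or by $(b-x)^\beta$ changes $\bar h$ by at most $1$.

We may assume $M$ is an integer. The function $e^g(b-x)^{\beta M}(x-a)^{-\beta M}$ is nonincreasing, so
$$\bar h_{n,w}-M\le\bar h_{n,w(x-a)^{\beta M}}\le\bar h_{n,we^g(b-x)^{\beta M}}\le\bar h_{n,we^g}+M .$$
Exchanging the two weights gives the other bound. ∎

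*Proof of Theorem 3.* We have $L(f)=nf(b)-\int_If'h$ and $\frac1{x-a}+\frac1{b-x}\ge4/|I|$. Lemma 4 therefore gives
$$|\mathbb E_{n,we^g}L(f)-\mathbb E_{n,w}L(f)|\le\|f'\|_{L^1}\Big(2+\frac{|I|\,\|g'\|_\infty}{2\beta}\Big). \tag{5}$$
Taking $g=tf$ and integrating over $t\in[0,1]$ proves the exponential bound.

For the variance, rescale to $I=[0,1]$. Let the subscript $t$ refer to the weight $we^{tx}$, and put $S=\sum x_i=n-\int_Ih$. The kernel $C_t(x,y)=\operatorname{Cov}_t(h(x),h(y))$ is symmetric and nonnegative, and $\int C_t(x,y)\,dy=-\partial_t\bar h_t(x)$. Hence
$$\operatorname{Var}_tL(f)=\iint f'(x)f'(y)C_t(x,y)\,dx\,dy\le-\int f'(x)^2\,\partial_t\bar h_t(x)\,dx .$$
By Lemma 4, $\int_{-1}^1\operatorname{Var}_tL(f)\,dt\le C_\beta\|f'\|_2^2$.

Put $X=L(f)-\mathbb E_0L(f)$. By (5) we also have $\int_{-1}^1\mathbb E_tX^2\,dt\le C_\beta\|f'\|_2^2$. For $|t|\le1$, the exponential bound gives $\mathbb E_tX^2\ge c_\beta\mathbb E_0[X^2e^{t(S-\mathbb E_0S)}]$. Since $\int_{-1}^1e^{ts}dt\ge2$ for all real $s$, we conclude that $\mathbb E_0X^2\le C_\beta\|f'\|_2^2$. ∎

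## 4. Proof of Theorem 2

For $g\in C_c^\infty(\mathbb R)$ let $\mathbb P_g=\mathbb P_{N,we^g}$. We claim that for admissible $f\in C_c^\infty(\mathbb R)$,
$$\mathbb E_gL(f)-\mathbb EL(f)\longrightarrow\frac1\beta\int g'J_f. \tag{6}$$

By Lemma 4, the functions $u_N=\mathbb E_gh-\mathbb Eh$ are uniformly bounded. They vanish off $I$. Let $u$ be a weak-$*$ limit in $L^\infty$ along a subsequence.

By Theorem 3, $d\mathbb P_g/d\mathbb P$ is bounded in $L^2(\mathbb P)$. So both facts from Section 2 hold under $\mathbb P_g$. It follows that $u$ is constant on each component of $\mathbb R\setminus\Sigma$, and zero on the unbounded ones.

**The equation on Ω.** Let $\psi\in C_c^\infty(\Omega)$. Taking $\Phi=e^{L(g)}$ and $\Phi=1$ in (2) gives
$$\mathbb E_gA_\psi-\mathbb EA_\psi=-\mathbb E_gL(\psi g').$$
Under either law, replacing $L$ by its mean in the expectation of $\iint K_\psi\,dL\,dL$ makes an error
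$$\Big|\iint\partial_x\partial_yK_\psi\,\operatorname{Cov}(h(x),h(y))\,dx\,dy\Big|\le C\operatorname{Var}\Big(\sum x_i\Big)\le C .$$
The two expectations of $L(\psi')$ differ by $O(1)$, by (5). Put $\mu_N=(\mathbb E_gL+\mathbb EL)/2N$, which converges weakly to $\mu$. Dividing by $N$, we get
$$\beta\int\Big(\int K_\psi(x,y)\,d\mu_N(y)-\tfrac12\psi(x) V'(x)\Big)du_N(x)\longrightarrow-\int g'\psi\rho .$$
The inner integral converges in $C^1(I)$. Integrating by parts and using (3), we find for $J=\psi\rho$ that
$$\beta\int u\,\mathcal HJ'=-\int g'J. \tag{7}$$
Both sides are continuous in $J\in W^{1,p}$, and $1/\rho\in W^{1,p}_{\rm loc}(\Omega)$. Hence (7) holds for all $J\in C_c^\infty(\Omega)$.

**Removing $Z$.** Let $v=u-\mathcal Hg/(\pi^2\beta)\in L^2\cap L^\infty$. As $\mathcal H/\pi$ is an isometry of $L^2$, equation (7) says that $\int v\,\mathcal HJ'=0$. Let $\tilde v$ be the Poisson extension of $v$ to both half-planes. For $\Psi\in C_c^\infty(\mathbb C)$, Green's formula gives
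$$\int_{\mathbb C}\tilde v\,\Delta\Psi=-\frac2\pi\int_{\mathbb R}v\,\mathcal H\big(\partial_x\Psi(\cdot,0)\big).$$
By Weyl's lemma, $\tilde v$ is harmonic across $\Omega$. It is bounded, and closed sets of capacity zero are removable for bounded harmonic functions [Ra, §3.6]. So $\tilde v$ is harmonic across the whole interior of $\Sigma$.

Thus (7) holds for all $J\in C_c^\infty(\operatorname{int}\Sigma)$, and by density in $W^{1,3/2}$ it holds for $J=J_f$. Since $f-\mathcal HJ_f$ is constant on $\Sigma$, the form of $u$ off $\Sigma$ gives $\int(f-\mathcal HJ_f)'u=0$. Therefore $-\int f'u=\beta^{-1}\int g'J_f$. This holds for every subsequential limit $u$, which proves (6).

**Conclusion.** Let $\theta$ be a linear combination of the $\theta_l$, so that $\theta'J_f=0$. By (5), (6) and dominated convergence, for every real $s$,
$$\log\frac{\mathbb Ee^{\hat L(\theta)+s\hat L(f)}}{\mathbb Ee^{\hat L(\theta)}}=\int_0^s\big(\mathbb E_{\theta+tf}L(f)-\mathbb EL(f)\big)dt\longrightarrow\frac{s^2v_f}2 .$$
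Each of these Laplace transforms is bounded in $N$, by Theorem 3. Taking $f=\xi-\sum c_l\theta_l$ proves the theorem for $\xi\in C_c^\infty$. The general case follows by approximation in $H^1$, using the variance bound of Theorem 3 and the continuity of $c_l$ and $v_\xi$. ∎

## 5. An a priori bound

From now on assume (B). By Theorem 2, it remains to prove that $\mathbb E\,\mathrm{Fl}(\xi)\to m_\xi$. Put
$$\phi(x)=h(x)-N\mu((-\infty,x]),\qquad W(z)=\int\log|z-y|\,d\phi(y).$$
On the upper half-plane let
$$F(z)=\int\log(z-y)\,d\phi(y)=\int\frac{\phi(y)}{z-y}\,dy .$$
Then $F$ lies in the Hardy space $H^2$ and $\operatorname{Re}F=W$. The function $\phi(z):=-\operatorname{Im}F(z)/\pi$ is the Poisson extension of $\phi$.

**Lemma 5.** *There is a random variable $\Lambda\ge\log N$, with $\mathbb P(\Lambda>C\log N+t)\le e^{-ct}$ for $t\ge0$, such that for all $z\in\mathbb C$,*
$$|W(z)|\le\Lambda+\log_+\frac1{\min_i|z-x_i|},\qquad \max_iN\zeta(x_i)\le\Lambda,\qquad\|\phi\|_\infty\le C\Lambda\log N .$$

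*Proof.* Use unordered particles. Put $p_i(z)=\prod_{j\ne i}(z-x_j)$, $f_i=\log|p_i|-NV/2$ and $f_i^*=\max_If_i$. Let $\alpha$ be a Hölder exponent of $V$ on $I$, and let $\tau=3+1/\alpha$.

Suppose $x\in I$ and $f_i(x)\ge f_i^*-t$. On a subinterval of $I$ of length $\ell=N^{-1/\alpha}$ containing $x$, we have $|p_i|\le Ce^t|p_i(x)|$. Markov's inequality gives $|p_i^{(k)}(x)|\le C(2N^2/\ell)^ke^t|p_i(x)|$. By Taylor's formula,
$$|p_i(z)|\ge\tfrac12|p_i(x)|\quad\text{for }|z-x|\le N^{-\tau}e^{-t}. \tag{8}$$

With $t=0$, this shows $\int_Ie^{\beta f_i}\ge cN^{-\tau}e^{\beta f_i^*}$. Given the other particles, $x_i$ has density proportional to $e^{\beta f_i}$. Hence $T=\max_i(f_i^*-f_i(x_i))$ satisfies
$$\mathbb P(T>t)\le CN^{\tau+1}e^{-\beta t}.$$

The function $W$ is subharmonic on the Riemann sphere minus $\Sigma$, and $W(\infty)=0$. So $W^*=\sup W\ge0$ is attained on $\Sigma$. There $W(x)=\log|x-x_i|+f_i(x)+Nc_V$, so $W^*\le f_i^*+Nc_V+C$ for every $i$.

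Let $\varepsilon=N^{-\tau}e^{-T}$. Since $\rho$ is bounded, the logarithmic potential of $N\mu$ varies by $O(1)$ over distance $\varepsilon$. By (8), for $|z-x_i|\le\varepsilon$,
$$W(z)\ge W^*+\log|z-x_i|+N\zeta(x_i)-T-C. \tag{9}$$

Put $\Lambda=2T+\tau\log N+C$. On the circles $|z-x_i|=\varepsilon$, inequality (9) gives $N\zeta(x_i)\le\Lambda$ and $W\ge W^*-\Lambda$. Outside the discs $W$ is superharmonic, including at infinity, so $W\ge W^*-\Lambda$ there too. Evaluating at infinity gives $W^*\le\Lambda$. Together with (9), this proves the first bound.

Gradient estimates for harmonic functions now give $|F'(z)|\le C\Lambda/\operatorname{Im}z$ for $\operatorname{Im}z\ge1/N$, and $|F'(z)|\le C\Lambda|z|^{-2}$ for large $|z|$. Integrating from infinity, $|\phi(z)|\le C\Lambda\log N$ at $z=x+i\eta$, where $x\in I$ and $\eta=1/N$. Finally,
$$\phi(x)-\phi(z)=\frac1\pi\int\arctan\frac{\eta}{x-y}\,d\phi(y),\qquad \arctan\frac1t=\frac{t+O(1)}{1+t^2}.$$
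Since $|d\phi|=d\phi+2N\,d\mu$, this difference is at most $C\eta|F'(z)|+CN\eta\|\rho\|_\infty\le C\Lambda$ in modulus. ∎

We record two consequences.

First, the event $\mathcal G=\{\|\phi\|_\infty\le\log^3N\}$ fails with probability smaller than any power of $N$. Every quantity that we estimate on $\mathcal G$ below is deterministically bounded by a power of $N$. So the complement of $\mathcal G$ contributes negligibly to expectations.

Second, if $\nu$ is a probability measure on $\mathbb R$ with density at most $N^2$, then
$$\mathbb E\int W^4\,d\nu\le C\log^4N. \tag{10}$$
Indeed, the $\varepsilon$-neighbourhood of the particles has $\nu$-measure at most $2N^3\varepsilon$.

## 6. The potential away from $Z$

By (3),
$$A_\psi=-\beta N\,\mathrm{Fl}(\mathcal H(\psi\rho))+\frac\beta2\iint K_\psi\,d\phi\,d\phi+\beta\gamma L(\psi'). \tag{11}$$
If $|\psi^{(i)}(y)|\le B(r+|y-x|)^{-i}$ for $0\le i\le3$, then
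$$\Big|\iint K_\psi\,d\phi\,d\phi\Big|\le\frac{CB}r\|\phi\|_\infty^2,\qquad|\mathrm{Fl}(\psi')|\le\frac{CB}r\|\phi\|_\infty. \tag{12}$$

To check this, first let $\psi$ be supported in an interval of length $r$, with $|\psi^{(i)}|\le Br^{-i}$. Then $|\partial_1\partial_2K_\psi|\le CBr^{-1}(r+|y_1-y_2|)^{-2}$, and this derivative vanishes unless one variable lies in the interval. Integrating by parts gives (12). The general case follows by a smooth dyadic partition of unity around $x$.

Let $d(x)=\operatorname{dist}(x,Z)$ and $Q(x)=\{y:|y-x|\le d(x)/2\}$. By (B), $|\rho^{(i)}|\le C\rho\,d^{-i}$ on $\Omega$ for $i\le3$.

In each component $\Omega_j$ of $\Omega$, fix a probability density $\varphi_j\in C_c^\infty(\Omega_j)$. Define
$$Y_j=\int\varphi_j\,(W-\gamma\log\rho),\qquad\lambda_j=\mathbb EY_j,\qquad R=W-\gamma\log\rho-Y_j\ \text{ on }\Omega_j .$$
Theorem 3 gives $\operatorname{Var}Y_j\le C$, and (10) gives $\mathbb EY_j^4\le C\log^4N$. The goal of this section is to show that $\mathbb ER\to0$ weakly in $L^3(\Sigma)$.

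**Lemma 6.** *Let $x\in\Omega_j$, $r\le d(x)/2$ and $n=N\rho(x)r\ge\log^6N$. Let $f$ be smooth and supported in $[x-r,x+r]$, with $|f^{(i)}|\le r^{-1-i}$ for $i\le2$. Then $X=\int fR$ satisfies*
$$|\mathbb EX|\le C\,n^{-1}\log^6N,\qquad\mathbb EX^2\le C\log N .$$

*Proof.* Let $J$ be the compactly supported primitive of $f-\varphi_j\int f$, and put $\psi=J/\rho$. Since $\int J'\log\rho=\int\psi'\rho$,
$$X=\mathrm{Fl}(\mathcal HJ)-\gamma\int\psi'\rho .$$

Let $U$ be the convex hull of $[x-r,x+r]\cup\operatorname{supp}\varphi_j$, and put $D(y)=r+|y-x|$. On $\Omega_j$ the function $d$ is concave and $\rho$ is comparable to a log-concave function. Hence $d\ge cD$ and $\rho\ge c\rho(x)$ on $U$. Also $|J^{(i)}|\le CD^{-i}$ for $i\le3$, and $|\mathcal HJ'|\le C/D$ on $U$.

So (12) applies with $B=C/\rho(x)$. On $\mathcal G$, formula (11) becomes
$$A_\psi/(\beta N)=-X+O(n^{-1}\log^6N).$$
Taking $\Phi=1$ in (2) gives the first bound. Taking $\Phi=X$, for which $\partial_iX=\mathcal HJ'(x_i)$, gives
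$$\mathbb EX^2\le C+C\,\mathbb E|X|+\frac CN\,\mathbb E\int_U\frac{dL}{\rho D}.$$
Write $dL=N\,d\mu+d\phi$ in the last term. The first part contributes $O(\log N)$. The second contributes $O(n^{-1}\log^3N)$, because $\mathbf 1_U/(\rho D)$ has total variation $O(1/(r\rho(x)))$. ∎

**Lemma 7.** *There is a constant $C_0$ such that the following holds. Let $x\in\Omega$, $d=d(x)$, $\mathsf N=N\rho(x)$ and $C_0/\mathsf N\le\eta\le d/\log^3N$. Then, at $z=x+i\eta$,*
$$\mathbb E|F'(z)|^2\le\frac C{\eta^2},\qquad\mathbb EL([x-\eta,x+\eta])\le C\mathsf N\eta,\qquad|\mathbb EF'(z)|\le\frac C{\mathsf N\eta^2}+\frac{C\log^3N}d .$$

*Proof.* We prove the first two bounds in the larger range $C_0/(4\mathsf N)\le\eta\le4d/\log^3N$.

Let $\chi$ be a smooth cutoff at scale $d$, supported in $Q(x)$ and equal to $1$ for $|y-x|\le d/4$. Put $\psi(y)=\chi(y)/(z-y)$, $b=\chi\rho$ and $G=F'(z)=\int(z-y)^{-1}d\phi(y)$. By partial fractions,
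$$\mathcal H(\psi\rho)(t)=\frac1{z-t}\Big(\mathcal Hb(t)-\int\frac{b(y)\,dy}{z-y}\Big).$$
The integral on the right equals $\mathcal Hb(x)-i\pi\rho(x)+O(\rho(x)\eta/d)$. Hence
$$\mathcal H(\psi\rho)(t)=\frac{i\pi\rho(x)}{z-t}+\frac{O(\rho(x)\eta/d)}{z-t}+\frac{\mathcal Hb(t)-\mathcal Hb(x)}{t-x}\cdot\frac{t-x}{z-t},$$
where the $O(\cdot)$ does not depend on $t$.

The last two terms have total variation $O(\rho(x)/d)$. For the last one, the divided difference has supremum and total variation at most $\|(\mathcal Hb)''\|_{L^1}\le C\rho(x)/d$, and the other factor has supremum and total variation $O(1)$.

Next write $\psi=(z-y)^{-1}-\tilde\psi$. The kernel $K$ of the first term is $(z-y_1)^{-1}(z-y_2)^{-1}$. The bound (12) applies to $\tilde\psi$ with $r=d$ and $B=C/d$. Since $\mathsf Nd\ge c\log^3N$, formula (11) gives on $\mathcal G$
$$A_\psi=\frac\beta2\Pi+\beta\gamma L(\psi')+O\Big(\frac{\mathsf N\log^3N}d\Big),\qquad\Pi=G\,(G-2\pi i\mathsf N). \tag{13}$$
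In particular the error is $O(\mathsf N/\eta)$.

Let $\Theta=\int_{Q(x)}\eta|z-y|^{-2}dL\ge0$ and $\Gamma=\mathsf N+|G|$. On $\mathcal G$,
$$\operatorname{Im}G=-\Theta+\pi\mathsf N(1+o(1)),$$
because the part of $\operatorname{Im}G$ coming from outside $Q(x)$ is $O(\eta d^{-2}\log^3N)=o(\mathsf N)$. Therefore $|\Pi|\ge c\mathsf N|G|$ and $\Theta\le C\Gamma$. It follows that
$$|L(\psi')|\le C\Gamma/\eta,\qquad \Big|\sum_i\psi(x_i)\partial_i\overline\Pi\Big|\le C\Gamma^2/\eta^2 .$$

Now (2) with $\Phi=\overline\Pi$ gives
$$\mathbb E|\Pi|^2\le C\eta^{-1}\mathbb E[|\Pi|\Gamma]+C\eta^{-2}\mathbb E\Gamma^2 .$$
By Cauchy–Schwarz, $\mathsf N^2\mathbb E|G|^2\le C\eta^{-2}(\mathsf N^2+\mathbb E|G|^2)$. For large $C_0$ this is the first bound. The second follows from $L([x-\eta,x+\eta])\le2\eta\Theta$.

For the third bound, use (12) for $\tilde\psi$ to write, on $\mathcal G$,
$$L(\psi')=-N\int\psi\rho'-F''(z)-\mathrm{Fl}(\tilde\psi')=-F''(z)+O(\mathsf N\log^3N/d).$$
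Cauchy's estimate and the first bound give $|\mathbb EF''(z)|\le C\eta^{-2}$. Taking expectations in (13) and using $\mathbb EA_\psi=0$ completes the proof. ∎

**Lemma 8.** *If $N\rho(x)d(x)\ge\log^{10}N$ and $Q=Q(x)$, then*
$$\frac1{|Q|}\int_Q|\mathbb ER|^3\le C,\qquad\frac1{|Q|}\int_Q\mathbb E|R|\le C\sqrt{\log N}.$$
*Consequently $\mathbb ER\to0$ weakly in $L^3(\Sigma)$.*

*Proof.* On $Q'=\{|y-x|\le3d(x)/4\}$, both $\rho$ and $d$ are comparable to their values at $x$. Put $\eta_0=C_1/(N\rho(x))$ and $\eta_1=\eta_0\log^6N$. For a large constant $C_1$, Lemma 7 applies throughout $Q'\times[\eta_0,\eta_1]$. For $y\in Q$ we split $R(y)$ into three terms.

*First term.* Let
$$R_1=W(y)-W(y+i\eta_0)=-\tfrac12\int\log\Big(1+\frac{\eta_0^2}{(y-t)^2}\Big)d\phi(t).$$
The part with $t\notin Q'$ is $O(1)$ on $\mathcal G$. By Lemma 7, the measure $m=(\mathbb EL+N\mu)|_{Q'}$ gives mass $O(1)$ to each interval of length $\eta_0$. Hence
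$$\mathbb E|R_1|\le C+\int\log_+\frac{\eta_0}{|y-t|}\,dm(t).$$
Hölder's inequality then gives $\int_Q(\mathbb E|R_1|)^3\le C|Q|+C\eta_0\,m(Q')\le C|Q|$.

*Second term.* Let $R_2=W(y+i\eta_0)-W(y+i\eta_1)$. Integrating Lemma 7 in $\eta$ gives $|\mathbb ER_2|\le C$ and $\mathbb E|R_2|\le C\log\log N$.

*Third term.* Let $R_3=W(y+i\eta_1)-\gamma\log\rho(y)-Y_j$. Write $W(y+i\eta_1)$ as a Poisson integral. Split the kernel smoothly into pieces at the scales $2^k\eta_1\le\eta_1\log N$, $k\ge0$, and a tail of mass $O(1/\log N)$.

The tail contributes $O(1)$ in $L^1(\mathbb P)$, by (10) and the bound $\mathbb E|Y_j|+|\log\rho(y)|\le C\log N$. The $k$-th piece is $O(2^{-k})$ times a test function allowed in Lemma 6, and $\log\rho=\log\rho(y)+O(1)$ on its support. So $|\mathbb ER_3|\le C$ and $\mathbb E|R_3|\le C\sqrt{\log N}$. This proves both bounds.

The subset of $\Sigma$ where $N\rho d<\log^{10}N$ has measure at most $N^{-c}$, and $\|\mathbb ER\|_{L^4(\Sigma)}\le C\log N$ by (10). The rest of $\Sigma$ can be covered with bounded overlap by intervals $Q(x)$ as above. So $\mathbb ER$ is bounded in $L^3(\Sigma)$. Finally, Lemma 6 gives $\int f\,\mathbb ER\to0$ for each $f\in C_c^\infty(\Omega)$. ∎

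## 7. Crossing a singular point

The estimates so far do not relate the constants $\lambda_j$ on the two sides of a bulk singular point. A difference between them would give $\mathbb E\phi$ a logarithmic peak there. We rule this out by applying Lemma 4 to the gas and its mirror image.

**Proposition 9.** *If two components $\Omega_-$ and $\Omega_+$ share an endpoint, then $\lambda_+-\lambda_-\to0$.*

*Proof.* Put the common endpoint at $0$, with $\Omega_+$ on the right. Near $0$ we have $\rho(x)=|x|^\kappa\rho_1(x)$, where $\rho_1$ is positive and $C^3$. Set
$$\delta=N^{-1/(\kappa+2)},\qquad\eta=N^{-1/(\kappa+3/2)},\qquad d\omega=\frac{\delta\,dx}{\pi(x^2+\delta^2)} .$$
Write $\bar\phi=\mathbb E\phi$, $\phi^\circ=\phi-\phi(i\delta)$ and $\mathcal E=\mathbb E\int(\phi^\circ)^2d\omega$.

**Step 1: $|\bar\phi(i\eta)-\bar\phi(i\delta)|\le C(1+\sqrt{\mathcal E})$.**

Fix $r\in[\delta,2\delta]$ and condition on the particles outside $[-r,r]$. The particles inside have law $\mathbb P_{n,w_r}$ on $[-r,r]$, for a number $n$ and a weight $w_r$ determined by the conditioning. Since $\zeta=0$ on $[-r,r]$,
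$$\beta^{-1}\log w_r(x)=\text{const}+\int_{|y|>r}\log|x-y|\,d\phi(y)-N\int_{-r}^r\log|x-y|\,\rho(y)\,dy .$$
Their mirror image has weight $w_r(-x)=w_r(x)e^{g(x)}$. Put $\rho_o(y)=\rho(y)-\rho(-y)$ and $B(x)=\int_{|y|>r}(x-y)^{-1}d\phi(y)$. Then
$$\beta^{-1}g'(x)=N\mathcal H(\rho_o\mathbf 1_{[-r,r]})(x)-B(x)-B(-x).$$

On $[-r,r]$ we have $|\rho_o|\le Cr^{\kappa+1}$ and $|\rho_o'|\le Cr^\kappa$. As $Nr^{\kappa+2}\le C$, the first term is bounded by
$$CNr^{\kappa+1}\Big(1+\Big|\log\frac{r+x}{r-x}\Big|\Big)\le C\Big(\frac1{r+x}+\frac1{r-x}\Big).$$

For $B$, integrate by parts:
$$\int_r^\infty\frac{d\phi(y)}{x-y}=\frac{\phi^\circ(r)}{r-x}-\int_r^\infty\frac{\phi^\circ(y)}{(y-x)^2}\,dy .$$
Split the last integral at $3\delta$, and treat $y<-r$ in the same way. With $\mathcal M$ the Hardy–Littlewood maximal operator, we get $|B(x)|\le CM_r\big(\frac1{r+x}+\frac1{r-x}\big)$, where
$$M_r=\sum_\pm\Big(|\phi^\circ(\pm r)|+\mathcal M(\phi^\circ\mathbf 1_{[-3\delta,3\delta]})(\pm r)\Big)+\int|\phi^\circ|\,d\omega .$$

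Apply Lemma 4 with the smallest valid $M$. This depends only on the outside particles and is at most $C(1+M_r)$. Taking expectations, for $|x|<r$,
$$\big|\mathbb EL([-r,x])-\mathbb EL([-x,r])\big|\le C(1+\mathbb EM_r).$$
The corresponding difference for $N\mu$ is $N\int_{-r}^x\rho_o=O(1)$. Also $|\bar\phi(\pm r)-\bar\phi(i\delta)|\le\mathbb EM_r$. Therefore
$$|\bar\phi(x)+\bar\phi(-x)-2\bar\phi(i\delta)|\le C(1+\mathbb EM_r)\qquad\text{for }|x|<\delta .$$
Average over $r\in[\delta,2\delta]$. By the $L^2$ maximal inequality, the right side becomes at most $C(1+\sqrt{\mathcal E})$.

Now integrate $\bar\phi-\bar\phi(i\delta)$ against the Poisson kernel at $i\eta$. This kernel is even, so the last bound controls the region $|x|<\delta$. On $|x|\ge\delta$ the kernel is at most twice the density of $\omega$, so that region contributes at most $2\sqrt{\mathcal E}$.

**Step 2: $\pi^2(\bar\phi(i\eta)-\bar\phi(i\delta))=(\lambda_+-\lambda_-)\log(\delta/\eta)+o(1)$.**

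The conjugate Poisson formula for $F$ gives
$$\pi^2\big(\bar\phi(i\eta)-\bar\phi(i\delta)\big)=\int k\,\mathbb EW,\qquad k(t)=\frac t{t^2+\eta^2}-\frac t{t^2+\delta^2}.$$
The kernel $k$ is odd, $\int_0^\infty k=\log(\delta/\eta)$, and $|k^{(i)}(t)|\le C|t|^{-1-i}$.

Cut $k$ off smoothly and evenly at the scales $|t|=\eta/\log N$ and $|t|=\delta\log N$, and call the middle part $k_0$. The discarded part has $L^1$ norm $O(\log^{-2}N)$, so it contributes $o(1)$ by (10).

The function $k_0$ is a sum of $O(\log N)$ bounded multiples of test functions allowed in Lemma 6. Each has $n\ge cN(\eta/\log N)^{\kappa+1}\ge N^c$. So $\int k_0\,\mathbb ER=o(1)$. Since $\log\rho(t)-\log\rho(-t)=O(|t|)$, we also have $\int k_0\log\rho=o(1)$. What remains is $(\lambda_+-\lambda_-)\int_0^\infty k_0$. As $\lambda_\pm=O(\log N)$, the claim follows.

**Step 3: conclusion.**

Since $\log(\delta/\eta)$ is a positive multiple of $\log N$, Steps 1 and 2 give
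$$|\lambda_+-\lambda_-|\le C\,\frac{1+\sqrt{\mathcal E}}{\log N}. \tag{14}$$
Conjugate harmonic functions have equal variance under harmonic measure. Hence, for any real random variable $a$,
$$\pi^2\mathcal E\le\mathbb E\int(W-a)^2d\omega .$$

Taking $a=0$ and using (10) gives $\mathcal E\le C\log^2N$. By (14), $\lambda_+-\lambda_-=O(1)$. Since $\operatorname{Var}Y_\pm\le C$, it follows that $\mathbb E|Y_+-Y_-|\le C$.

Now take $a=Y_++\gamma\kappa\log\delta$. Fix $K>1$ and let $E_K=\{\delta/K\le|x|\le K\delta\}$. On $E_K$ we have $N\rho d\ge c_K/\delta$ and $\log\rho=\kappa\log\delta+O_K(1)$. Lemma 8 therefore gives
$$\mathbb E\int_{E_K}|W-a|\,d\omega\le C_K\sqrt{\log N}.$$
Since $\omega(E_K^c)\le C/K$, the function $(W-a)/\log N$ tends to zero in $\mathbb P\otimes\omega$-probability. By (10) it is bounded in $L^4(\mathbb P\otimes\omega)$, so it tends to zero in $L^2$. Thus $\mathcal E=o(\log^2N)$, and (14) finishes the proof. ∎

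## 8. Proof of Theorem 1

Let $J=J_\xi$ and $f=\xi-\mathcal HJ$. Then $f$ is constant on $\Sigma$ and $f'\in L^{3/2}(I)$. We have
$$\mathbb E\,\mathrm{Fl}(f)=-\int_{I\setminus\Sigma}f'\,\mathbb E\phi .$$

By Lemma 5 and the lower bound on $\zeta$ in (B), all particles lie within $N^{-c}$ of $\Sigma$, except with probability smaller than any power of $N$. So on each component of $I\setminus\Sigma$, outside this neighbourhood, $\mathbb E\phi$ is within $o(1)$ of a constant. On the two outer components that constant is zero. On each inner gap, $f'$ has integral zero. Since $|\mathbb E\phi|\le C\log^2N$ everywhere, Hölder's inequality gives $\mathbb E\,\mathrm{Fl}(f)\to0$.

For the other part,
$$\mathbb E\,\mathrm{Fl}(\mathcal HJ)=\int J'\,\mathbb EW=\gamma\int_\Sigma J'\log\rho+\int_\Sigma J'\,\mathbb ER+\sum_j\lambda_j\int_{\Omega_j}J' .$$
The second term tends to zero by Lemma 8, since $J'\in L^{3/2}$. By Proposition 9, the $\lambda_j$ belonging to the same cut differ by $o(1)$. As $\int_{\Sigma_l}J'=0$ for every cut, the third term also tends to zero.

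Hence $\mathbb E\,\mathrm{Fl}(\xi)\to m_\xi$. Together with Theorem 2, this proves Theorem 1. ∎
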